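\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
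\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\HK}{\cH^1_{K,\alpha}}
\newcommand{\HL}{\cH^1_{L,\beta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\deln}{\partial_{\n}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dG}{\,\mathrm d\Ga}
\newcommand{\dtau}{\,\mathrm d\tau}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\wto}{\rightharpoonup}

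\begin{document}

\title[A short existence proof for a bulk-surface NSCH model]{A short existence proof for a bulk-surface Navier--Stokes--Cahn--Hilliard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Stange's theorem that the bulk-surface Navier--Stokes--Cahn--Hilliard system has global weak solutions for unmatched densities, non-degenerate mobilities and singular potentials. Each time step of the construction consists of one unconstrained convex minimization, for the chemical potentials, and one finite linear system, for the velocities. A single passage to the limit covers all coupling parameters $K,L\in[0,\infty]$. The proof needs no fixed point theorem, no smoothing of the initial data and no Mosco convergence. We also correct a sign in the statement of the theorem, and show by a counterexample that this correction is necessary.
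\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Diffuse interface models describe a mixture of two fluids by a phase-field that is carried by the flow and evolves by a Cahn--Hilliard equation. For fluids of different densities, a standard model of this kind is that of Abels, Garcke and Gr\"un \cite{AGG}. Knopf and Stange \cite{KS} extended it to the situation where the wall of the container is itself a viscous binary fluid, which can exchange material with the interior.

Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with boundary $\Ga$ and outer normal $\n$, and put $Q=\Om\times(0,\infty)$, $\Sigma=\Ga\times(0,\infty)$. The unknowns are velocities $\bv,\bw$, pressures $p,q$, phase-fields $\phi,\psi$ and chemical potentials $\mu,\theta$. The first of each pair lives in $\Om$ and the second on $\Ga$. With the capillary gradient terms absorbed into the pressures, the system is
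\begin{subequations}\label{Sys}
\begin{alignat}{2}
&\partial_t(\rho\bv)+\Div\big(\bv\otimes(\rho\bv+\bJ)\big)-\Div(2\nu_\Om\bD\bv)+\nabla p=\mu\nabla\phi,\quad \Div\bv=0 &&\quad\text{in }Q,\label{Sys:v}\\
&\partial_t(\sigma\bw)+\Div_\Ga\big(\bw\otimes(\sigma\bw+\bK)\big)-\Div_\Ga(2\nu_\Ga\bD_\Ga\bw)+\nabla_\Ga q\notag\\
&\qquad=\theta\nabla_\Ga\psi-2\nu_\Om[\bD\bv\,\n]_\tau+\tfrac12\big((\bJ+\bJ_\Ga)\cdot\n\big)\bw-\gamma\bw &&\quad\text{on }\Sigma,\label{Sys:w}\\
&\Div_\Ga\bw=0,\qquad \bv=\bw,\qquad \bv\cdot\n=0 &&\quad\text{on }\Sigma,\\
&\partial_t\phi+\Div(\phi\bv)=\Div(m_\Om\nabla\mu) &&\quad\text{in }Q,\\
&\partial_t\psi+\Div_\Ga(\psi\bw)=\Div_\Ga(m_\Ga\nabla_\Ga\theta)-\beta m_\Om\deln\mu,\quad Lm_\Om\deln\mu=\beta\theta-\mu &&\quad\text{on }\Sigma,\\
&\mu=-\Delta\phi+F'(\phi) &&\quad\text{in }Q,\label{Sys:mu}\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\deln\phi,\qquad K\deln\phi=\alpha\psi-\phi &&\quad\text{on }\Sigma,\label{Sys:theta}
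\end{alignat}
\end{subequations}
together with initial values for $\bv,\bw,\phi,\psi$. Here $[\,\cdot\,]_\tau$ is the tangential part. The viscosities $\nu_\Om,\nu_\Ga$, the mobilities $m_\Om,m_\Ga$ and the friction coefficient $\gamma$ depend on the phase-fields, and $F,G$ are singular potentials such as the logarithmic one. The densities $\rho=\rho(\phi)$ and $\sigma=\sigma(\psi)$ are affine functions with slopes $\rho'$ and $\sigma'$, and
\[
\bJ=-\rho'm_\Om\nabla\mu,\qquad \bK=-\sigma'm_\Ga\nabla_\Ga\theta,\qquad \bJ_\Ga=-\beta\sigma'm_\Om\nabla\mu .
\]
The parameters $K,L$ range over $[0,\infty]$, and the value $\infty$ means that the corresponding normal derivative vanishes. With $\chi(r)=1/r$ for $0<r<\infty$ and $\chi(0)=\chi(\infty)=0$, the energy is $E_\tot=E_\kin+E_\free$, where
\begin{align*}
E_\kin&=\int_\Om\tfrac12\rho(\phi)|\bv|^2\dx+\int_\Ga\tfrac12\sigma(\psi)|\bw|^2\dG,\\
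E_\free&=\int_\Om\tfrac12|\nabla\phi|^2+F(\phi)\dx+\int_\Ga\tfrac12|\nabla_\Ga\psi|^2+G(\psi)+\tfrac12\chi(K)(\alpha\psi-\phi)^2\dG .
\end{align*}

For constant mobilities, global weak solutions were constructed in \cite{KS} by a semi-Galerkin method and Schauder's theorem. Strong solutions in two dimensions are treated in \cite{St25}. The existence of weak solutions for general non-degenerate mobilities is the main theorem of Stange \cite[Theorem~3.3]{St26}, and we know of no other proof of it.

That proof adapts the implicit scheme of Abels, Depner and Garcke \cite{ADG}. Each time step is a coupled nonlinear problem, solved by the Leray--Schauder principle. This requires $H^2$ estimates for the chemical potentials, and therefore smoothed initial phase-fields. The smoothing destroys the constraint $\phi=\alpha\psi$, so the case $K=0$ is reached by a second limit $K\to0$, using Mosco convergence. The description of the subdifferential of the free energy is imported from \cite{GKS}.

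\medskip
\noindent\textbf{Goals and novelties of this paper.}
We prove the theorem without these devices. The argument rests on four observations.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The phase-fields are bounded by $1$, so the coupling between the two subsystems is bounded in $L^2$. They can therefore be solved one after the other, with no stabilization.
\item The Cahn--Hilliard step is an unconstrained convex minimization for the \emph{chemical potentials}. One inequality (Lemma~\ref{L:Dual}) gives both its coercivity and the bound on the mean values of $\mu$ and $\theta$. The parameters $K$ and $L$ merely select the function spaces and the quadratic forms.
\item In conservative form, the momentum step is a finite linear system, and the discrete mass balance makes it positive definite. It involves only first derivatives of $\mu$ and $\theta$.
\item Helly's theorem gives convergence at \emph{every} time, so that the initial conditions and the energy inequalities pass to the limit directly.
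\end{enumerate}
No result of \cite{St26,KS,GKS} is used. In particular, we prove what we need about the singular elliptic problem. The classical facts that we quote are listed in Section~\ref{S:Tools}. The statement in \cite{St26} needs a change of sign, and a proviso when $\Ga$ is disconnected. Remark~\ref{R:Compare} describes both, and we prove that neither can be avoided. The high-friction limit, which is a separate result of \cite{St26}, is not considered here.

Several ingredients have a history. Decoupled schemes come from numerical analysis; see Minjeaud \cite{Min} and, for the model of \cite{AGG}, Guill\'en-Gonz\'alez and Tierra \cite{GGT} and Gr\"un, Guill\'en-Gonz\'alez and Metzger \cite{GGM}. The explicit treatment of the concave part of the energy is the convex splitting of Elliott and Stuart \cite{ES}. Working with the potential and a Legendre transform is familiar from Alt and Luckhaus \cite{AL}, and Gr\"aser and Kornhuber \cite{GK} use dual minimization to solve discrete Cahn--Hilliard problems. Lemma~\ref{L:Dual} is a dual form of the mean value estimate of \cite{KNP,MZ}. The compactness argument for the velocities follows Hopf \cite{Hopf}. Proposition~\ref{P:S} is essentially contained in \cite{GKS}, and we prove it by the usual method of regularizing and testing, with the domination hypothesis playing the same role as in \cite{CC}. Our contribution is the way these ideas are combined.

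\medskip
\noindent\textbf{Structure of this paper.}
Section~\ref{S:Prelim} fixes the notation and Section~\ref{S:Main} states the theorem. Section~\ref{S:Convex} studies the convex part of the free energy, and Section~\ref{S:Exist} completes the proof. The appendix contains the counterexample concerning the sign. It plays no part in the existence proof.

\section{Functional framework and preliminaries}\label{S:Prelim}

From now on $\Ga$ is of class $C^2$, and $K,L\in[0,\infty]$, $\alpha,\beta\in\R$ are fixed.

\subsection{Notation and function spaces}
We regard a pair $\zeta=(\zeta_\Om,\zeta_\Ga)$ as one function on the disjoint union of $\Om$ and $\Ga$. Products, compositions and inequalities are understood componentwise. We abbreviate
\[
\bu=(\bv,\bw),\quad \Phi=(\phi,\psi),\quad \xi=(\mu,\theta),\quad \varrho=(\rho,\sigma),\quad m=(m_\Om,m_\Ga),\quad \nu=(\nu_\Om,\nu_\Ga).
\]
For scalar, vector and matrix fields alike, we write $\cL^p=L^p(\Om)\times L^p(\Ga)$, and similarly $\cH^s$ and $\cW^{1,p}$. The inner product and the norm of $\cL^2$ are $\ip\cdot\cdot$ and $\norm\cdot$. We put $\nabla\zeta=(\nabla\zeta_\Om,\nabla_\Ga\zeta_\Ga)$. Vector fields on $\Ga$ are always tangential, and their gradient is the covariant one. The symmetric gradient is $\bD$, and $(\by\otimes\bM):\nabla\bz=\by\cdot(\bM\cdot\nabla)\bz$. The symbol $BC_w$ stands for bounded, weakly continuous functions, and $L^2_\uloc$ for functions whose $L^2(t,t+1)$ norms are bounded uniformly in $t\ge0$.

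Let $\HK=\cH^1$ if $K>0$, and $\HK=\{\eta\in\cH^1:\eta_\Om=\alpha\eta_\Ga\text{ on }\Ga\}$ if $K=0$. Define $\HL$ in the same way. Both spaces are dense in $\cL^2$. The form
\[
\cB(\Phi,\eta)=\ip\Phi\eta+\ip{\nabla\Phi}{\nabla\eta}+\chi(K)\int_\Ga(\alpha\psi-\phi)(\alpha\eta_\Ga-\eta_\Om)\dG
\]
is an equivalent inner product on $\HK$. On $\HL$ we use the seminorm given by
\[
[\zeta]^2=\norm{\nabla\zeta}^2+\chi(L)\int_\Ga(\beta\zeta_\Ga-\zeta_\Om)^2\dG .
\]
Its kernel $\cN$ is a finite-dimensional space of locally constant pairs. We write $\Pi$ for the $\cL^2$-orthogonal projection onto $\cN$. The velocity spaces are
\[
\bH=\{\bu\in\cL^2:\ip\bu{\nabla\zeta}=0\ \ \forall\zeta\in\cH^1\},\quad
\bV=\{\bu\in\bH\cap\cH^1:\bv|_\Ga=\bw\},\quad
\bZ=\bV\cap\cW^{1,4},
\]
with the norms of $\cL^2$, $\cH^1$ and $\cW^{1,4}$, respectively. Elements of $\bZ$ are bounded because $d\le3$.

\subsection{Classical tools}\label{S:Tools}
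\begin{enumerate}[label=\textbf{(T\arabic*)},leftmargin=*]
\item\label{T:Ehr} The embedding $\cH^1\subset\cL^4$ and the trace map $H^1(\Om)\to L^2(\Ga)$ are compact. By Ehrling's lemma, for every $\eps>0$,
\[
\norm{\by}_{\cL^4}\le\eps\norm\by_{\cH^1}+C_\eps\norm\by_{(\cH^1)'},\qquad
\norm{\deln g}_{L^2(\Ga)}\le\eps\norm g_{H^2(\Om)}+C_\eps\norm g_{H^1(\Om)} .
\]
\item\label{T:Korn} Korn's inequality $\norm\bu_{\cH^1}\le C(\norm{\bD\bu}+\norm\bu)$ holds; see \cite[Section~4]{JOR} for the surface part. A rigid motion vanishing on $\Ga$ is zero. Hence the standard contradiction argument with Rellich's theorem gives the first of the following inequalities, and it also gives the second:
\[
\norm\bu_{\cH^1}\le C\big(\norm{\bD\bu}+\norm\bw_{L^2(\Ga)}\big)\ \text{ on }\bV,\qquad
\norm{\zeta-\Pi\zeta}_{\cH^1}\le C[\zeta]\ \text{ on }\HL .
\]
\item\label{T:Ell} Let $g\in H^1(\Om)$ with $\Delta g\in L^2(\Om)$. If $\deln g\in H^{1/2}(\Ga)$ or $g|_\Ga\in H^{3/2}(\Ga)$, then $g\in H^2(\Om)$. If $g|_\Ga\in H^1(\Ga)$, then $\deln g\in L^2(\Ga)$ \cite[Theorems~4.18 and~4.24]{McL}. If $g\in H^1(\Ga)$ and $\Delta_\Ga g\in L^r(\Ga)$ with $r\in\{2,4\}$, then $g\in W^{2,r}(\Ga)$ \cite[Chapters~8 and~9]{GT}.
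\item\label{T:Bog} Every function in $L^4(\Om)$ with mean zero is the divergence of a field in $W^{1,4}_0(\Om)$. Solenoidal fields of class $C_c^\infty(\Om)$ are dense among the solenoidal $L^2(\Om)$ fields with zero normal trace \cite[Sections~III.2 and~III.3]{Galdi}.
\item\label{T:Helly} (Helly) A sequence of real functions on $[0,T]$ with uniformly bounded values and total variations has a subsequence that converges at every point.
\end{enumerate}
We record two consequences. The first is well known; compare \cite{KL}.

\begin{lemma}\label{L:Lin}
Let $f\in\cL^2$, and let $\Phi\in\HK$ satisfy $\cB(\Phi,\eta)=\ip f\eta$ for all $\eta\in\HK$. Then $\norm\Phi_{\cH^2}\le C\norm f$ and
\begin{equation}\label{Lin}
\phi-\Delta\phi=f_\Om,\qquad \psi-\Delta_\Ga\psi+\alpha\deln\phi=f_\Ga,\qquad K\deln\phi=\alpha\psi-\phi .
\end{equation}
\end{lemma}

\begin{proof}
Test functions supported in $\Om$ give the first equation. If $K>0$, the test functions $(\eta_\Om,0)$ give $\deln\phi=\chi(K)(\alpha\psi-\phi)\in H^{1/2}(\Ga)$. If $K=0$, then $\phi|_\Ga=\alpha\psi\in H^1(\Ga)$, so $\deln\phi\in L^2(\Ga)$ by \ref{T:Ell}. In both cases, test functions with $\eta_\Om|_\Ga=\alpha\eta_\Ga$ give the second equation. Now \ref{T:Ell} yields $\psi\in H^2(\Ga)$ and then $\phi\in H^2(\Om)$. The estimate follows from the closed graph theorem.
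\end{proof}

\begin{lemma}\label{L:Dense}
The space $\bZ$ is dense in $\bH$.
\end{lemma}

\begin{proof}
Let $(\bv,\bw)\in\bH$. Approximate $\bw$ in $L^2(\Ga)$ by a tangential $C^1$ field $\bw'$, and solve $\Delta_\Ga g=\Div_\Ga\bw'$. The field $\bw'-\nabla_\Ga g$ is the orthogonal projection of $\bw'$ onto the solenoidal fields, so it is at least as close to $\bw$. It belongs to $W^{1,4}(\Ga)$ by \ref{T:Ell}. We may thus assume $\bw\in W^{1,4}(\Ga)$.

Extend $\bw$ to a field in $W^{1,4}(\Om)$. Its divergence has mean zero because $\bw\cdot\n=0$, so by \ref{T:Bog} the extension can be made solenoidal. Subtracting this element of $\bZ$ reduces the claim to the case $\bw=0$, which is contained in \ref{T:Bog}.
\end{proof}

\section{Main results}\label{S:Main}

\subsection{Main assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded $C^2$ domain, $\alpha\in[-1,1]$ and $\beta\in\R$.
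\item\label{A2} The densities $\rho,\sigma$ are affine, and bounded below on $[-1,1]$ by some $\varrho_*>0$. We put
\[
\varrho'=(\rho',\sigma'),\qquad \lambda=\rho'-\beta\sigma' .
\]
\item\label{A3} The functions $m_\Om,m_\Ga,\nu_\Om,\nu_\Ga$ on $[-1,1]$ and $\gamma$ on $[-1,1]^2$ are continuous and positive. We fix a lower bound $m_*\in(0,1]$ for the mobilities.
\item\label{A4} $F(s)=F_0(s)-\frac{c_F}2s^2$ and $G(s)=G_0(s)-\frac{c_G}2s^2$ with $c_F,c_G\ge0$. The functions $F_0,G_0\in C([-1,1])\cap C^2(-1,1)$ are convex and vanish at $0$ together with their derivatives. Moreover, $F_0'(s),G_0'(s)\to\pm\infty$ as $s\to\pm1$, and there are $\kappa_1,\kappa_2>0$ with
\begin{equation}\label{Dom}
|F_0'(\alpha s)|\le\kappa_1|G_0'(s)|+\kappa_2\qquad\text{for all }s\in(-1,1).
\end{equation}
\end{enumerate}
Let $\cD=\{\eta\in\HK:|\eta|\le1\}$. The initial data are assumed to satisfy
\begin{equation}\label{Init}
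\bu_0\in\bH,\qquad \Phi_0\in\cD,\qquad \norm{\Pi\Phi_0}_{\cL^\infty}<1 .
\end{equation}

\subsection{Existence of weak solutions}
For $\Phi\in\cD$, $\bu\in\bH$ and $\xi\in\HL$, define the mass flux $\bM=\varrho(\Phi)\bu-\varrho'm(\Phi)\nabla\xi=(\rho\bv+\bJ,\sigma\bw+\bK)$ and the forms
\begin{align}
\cA_\Phi(\xi,\zeta)&=\ip{m(\Phi)\nabla\xi}{\nabla\zeta}+\chi(L)\int_\Ga(\beta\theta-\mu)(\beta\zeta_\Ga-\zeta_\Om)\dG,\notag\\
\cR_\Phi(\by,\bz)&=\ip{2\nu(\Phi)\bD\by}{\bD\bz}+\int_\Ga\gamma(\phi,\psi)\,\by_\Ga\cdot\bz_\Ga\dG,\notag\\
\cT_{\Phi,\bu,\xi}(\by,\bz)&=\ip{\by\otimes\bM}{\nabla\bz}+\frac{\lambda\chi(L)}2\int_\Ga(\beta\theta-\mu)\,\by_\Ga\cdot\bz_\Ga\dG .\label{DefT}
\end{align}
By \ref{A3}, \ref{T:Korn} and H\"older's inequality, for $\by\in\bV$ and $\bz\in\bZ$,
\begin{equation}\label{Forms}
\begin{gathered}
\cA_\Phi(\xi,\xi)\ge m_*[\xi]^2,\qquad \norm\by_{\cH^1}^2\le C\,\cR_\Phi(\by,\by),\\
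|\cT_{\Phi,\bu,\xi}(\by,\bz)|\le C\big(\norm\bu+[\xi]\big)\norm\by_{\cL^4}\norm\bz_{\cW^{1,4}} .
\end{gathered}
\end{equation}

\begin{definition}\label{D:Weak}
A triple $(\bu,\Phi,\xi)$ is a weak solution of \eqref{Sys} with data $(\bu_0,\Phi_0)$ if the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item We have $|\Phi|<1$ almost everywhere, and
\begin{gather*}
\bu\in BC_w([0,\infty);\bH)\cap L^2(0,\infty;\bV),\qquad
\Phi\in BC_w([0,\infty);\HK)\cap L^2_\uloc([0,\infty);\cH^2),\\
(F'(\phi),G'(\psi))\in L^2_\uloc([0,\infty);\cL^2),\qquad \xi\in L^2_\uloc([0,\infty);\HL).
\end{gather*}
\item $\bu(0)=\bu_0$ and $\Phi(0)=\Phi_0$.
\item Equations \eqref{Sys:mu}--\eqref{Sys:theta} hold almost everywhere. For all $t\ge0$, $\bz\in\bZ$ and $\zeta\in\HL$,
\begin{align}
\ip{\varrho(\Phi(t))\bu(t)-\varrho(\Phi_0)\bu_0}\bz&=\int_0^t\cT_{\Phi,\bu,\xi}(\bu,\bz)-\cR_\Phi(\bu,\bz)-\ip{\Phi\nabla\xi}\bz\dtau,\label{WF:u}\\
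\ip{\Phi(t)-\Phi_0}\zeta&=\int_0^t\ip{\Phi\bu}{\nabla\zeta}-\cA_\Phi(\xi,\zeta)\dtau.\label{WF:Phi}
\end{align}
\item If $L<\infty$, then $\beta\int_\Om\phi\dx+\int_\Ga\psi\dG$ is constant in time. If $L=\infty$, each of the two integrals is.
\item For $s=0$ and for almost every $s>0$, and for all $t\ge s$,
\[
E_\tot(t)+\int_s^t\cR_\Phi(\bu,\bu)+\cA_\Phi(\xi,\xi)\dtau\le E_\tot(s).
\]
\end{enumerate}
\end{definition}

Multiplying \eqref{WF:u}--\eqref{WF:Phi} by the derivative of a scalar test function of time and integrating, one obtains by density the space-time formulation with test functions in $C_c^\infty(0,\infty;\bZ)$ and $C_c^\infty(0,\infty;\HL)$. Since the velocities are solenoidal and tangential, we have $-\ip{\Phi\nabla\xi}\bz=\ip{\xi\nabla\Phi}\bz$, and the convective term may be integrated by parts. Also, $\bZ$ contains the test space $\bV\cap\cH^2$ used in \cite{St26}.

\begin{theorem}\label{Thm}
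Assume \ref{A1}--\ref{A4} and \eqref{Init}. Let $K,L\in[0,\infty]$, and suppose that $\lambda=0$ if $L=0$. Then \eqref{Sys} has a weak solution. In addition, for $s=0$ and for almost every $s>0$, and for all $t\ge s$, this solution satisfies
\begin{align}
E_\kin(t)+\int_s^t\cR_\Phi(\bu,\bu)\dtau&\le E_\kin(s)-\int_s^t\ip{\Phi\bu}{\nabla\xi}\dtau,\label{EI:kin}\\
E_\free(t)+\int_s^t\cA_\Phi(\xi,\xi)\dtau&\le E_\free(s)+\int_s^t\ip{\Phi\bu}{\nabla\xi}\dtau.\label{EI:free}
\end{align}
\end{theorem}

\begin{remark}\label{R:Compare}
Theorem~\ref{Thm} is \cite[Theorem~3.3]{St26}, with the following differences.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Hypotheses dropped.} We need neither $\alpha\beta|\Om|+|\Ga|\ne0$ nor the bounds $F_0''\ge c_F$, $G_0''\ge c_G$.

\item \emph{Signs.} Identity \eqref{WF:u} is obtained by testing \eqref{Sys:v}--\eqref{Sys:w} with $\bz$. Integration by parts in $\Om$ produces $(\bJ\cdot\n)\bw$ on the left-hand side. What remains on the right is therefore
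\[
\tfrac12\big((\bJ_\Ga-\bJ)\cdot\n\big)\bw=\tfrac12\lambda\,m_\Om\deln\mu\;\bw .
\]
This is the boundary term in \eqref{DefT}, and for $L=0$ it is absent when $\lambda=0$. The same difference of fluxes appears in the non-conservative form of the model in \cite[Section~1.3]{KS} and in the discrete weak formulation in \cite[Section~5.1]{St26}.

However, \cite[Definition~3.1 and Theorem~3.3]{St26} print $\rho'+\beta\sigma'$ in place of $\lambda$, both in the boundary term and in the condition for $L=0$. The latter condition is also stated in \cite{KS}. This makes no difference if $L=\infty$ or $\beta\sigma'=0$. Otherwise the printed version is false in general, as Proposition~\ref{P:Counter} shows. We make no claim about other notions of solution when $L=0$ and $\lambda\ne0$. Finally, the two bulk transport terms are misprinted with reversed signs in \cite[Definition~3.1]{St26}. We use the signs given by \eqref{Sys:v}, as does the proof in that paper.

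\item \emph{Mean values.} Let $L<\infty$, and let $\Ga$ be connected or $\beta\ne0$. Then $\cN=\R(\beta,1)$ and
\[
\Pi\Phi_0=\frac{\beta\int_\Om\phi_0\dx+\int_\Ga\psi_0\dG}{\beta^2|\Om|+|\Ga|}\,(\beta,1).
\]
If $L=\infty$ and $\Ga$ is connected, $\Pi\Phi_0$ is the pair of the mean values of $\phi_0$ and $\psi_0$. In these cases \eqref{Init} is exactly the hypothesis of \cite{St26}. In the remaining cases, \eqref{Init} asks in addition that the mean of $\psi_0$ over each component of $\Ga$ lie in $(-1,1)$. This is necessary: \eqref{WF:Phi} then conserves each of these means, and $|\psi|<1$ almost everywhere.
\end{enumerate}
\end{remark}

\section{The convex part of the free energy}\label{S:Convex}

Put $P=(F_0,G_0)$ and $\Lambda=(1+c_F,1+c_G)$. For $\eta\in\cD$ we have
\[
E_\free(\eta)=\cE(\eta)-\tfrac12\ip{\Lambda\eta}\eta,\qquad\text{where}\quad \cE(\eta)=\tfrac12\cB(\eta,\eta)+\ip{P(\eta)}1\ge0 .
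\]

\subsection{The singular elliptic problem}

\begin{proposition}\label{P:S}
For every $f\in\cL^2$ there is exactly one $\Phi=\cS f\in\cD$ such that $|\Phi|<1$ a.e., $P'(\Phi)\in\cL^2$ and
\begin{equation}\label{S:eq}
\cB(\Phi,\eta)+\ip{P'(\Phi)}\eta=\ip f\eta\qquad\text{for all }\eta\in\HK .
\end{equation}
Moreover, for all $f,g\in\cL^2$ and $\eta\in\cD$,
\begin{align}
\norm{\cS f}_{\cH^2}+\norm{P'(\cS f)}&\le C(1+\norm f),\label{S:reg}\\
\norm{\cS f-\cS g}_{\cH^1}^2&\le\ip{f-g}{\cS f-\cS g},\label{S:mon}\\
\cE(\cS f)-\cE(\eta)&\le\ip f{\cS f-\eta}.\label{S:sub}
\end{align}
\end{proposition}

In view of Lemma~\ref{L:Lin}, equations \eqref{Sys:mu}--\eqref{Sys:theta} say precisely that $\Phi=\cS(\xi+\Lambda\Phi)$.

\begin{proof}
Uniqueness, \eqref{S:mon} and \eqref{S:sub} follow from \eqref{S:eq} and the convexity of $P$. It remains to construct a solution satisfying \eqref{S:reg}.

For $\ell\in\N$, truncate $F_0'$ and $G_0'$ at the levels $\pm\ell$, and extend them by $\pm\ell$ to $\pm s\ge1$. This gives a pair $p_\ell=(a_\ell,b_\ell)$ of bounded, nondecreasing Lipschitz functions on $\R$ that vanish at $0$. By \eqref{Dom},
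\begin{equation}\label{Dom:l}
|a_\ell(\alpha s)|\le\max\{1,\kappa_1\}\,|b_\ell(s)|+\kappa_2\qquad\text{for all }s\in\R .
\end{equation}
Minimizing the associated convex functional on $\HK$, we find a solution $\Phi_\ell=(\phi,\psi)$ of \eqref{S:eq} with $p_\ell$ in place of $P'$. Put $Y=\norm{p_\ell(\Phi_\ell)}$. Testing with $\Phi_\ell$ and applying Lemma~\ref{L:Lin} gives
\begin{equation}\label{S:1}
\norm{\Phi_\ell}_{\cH^1}\le\norm f,\qquad \norm{\Phi_\ell}_{\cH^2}\le C(\norm f+Y),
\end{equation}
and \eqref{Lin} holds with right-hand side $f-p_\ell(\Phi_\ell)$. Multiply the first two equations in \eqref{Lin} by $a_\ell(\phi)$ and $b_\ell(\psi)$, integrate by parts, and drop the nonnegative terms. This yields
\[
Y^2\le\norm fY+\int_\Ga\deln\phi\,\big(a_\ell(\phi)-\alpha b_\ell(\psi)\big)\dG .
\]
For every $K\in[0,\infty]$, the condition $K\deln\phi=\alpha\psi-\phi$ and the monotonicity of $a_\ell$ imply $\deln\phi\;a_\ell(\phi)\le\deln\phi\;a_\ell(\alpha\psi)$. By \eqref{Dom:l}, the integral is therefore at most $C\norm{\deln\phi}_{L^2(\Ga)}(1+Y)$. Using Young's inequality, \ref{T:Ehr} and \eqref{S:1}, we obtain
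\[
Y\le C\big(1+\norm f+\norm{\deln\phi}_{L^2(\Ga)}\big)\le C\eps Y+C_\eps(1+\norm f).
\]
For small $\eps$ this gives $Y+\norm{\Phi_\ell}_{\cH^2}\le C(1+\norm f)$, uniformly in $\ell$.

Along a subsequence, $\Phi_\ell\to\Phi$ weakly in $\cH^2$ and almost everywhere. Where $|\Phi|\ge1$ we have $|p_\ell(\Phi_\ell)|\to\infty$, so this set is null by Fatou's lemma. Hence $p_\ell(\Phi_\ell)\to P'(\Phi)$ almost everywhere, and thus weakly in $\cL^2$. Letting $\ell\to\infty$ proves \eqref{S:eq} and \eqref{S:reg}.
\end{proof}

\subsection{The dual functional}
For $f\in\cL^2$ define
\[
\cE^*(f)=\sup_{\eta\in\cD}\big\{\ip f\eta-\cE(\eta)\big\}.
\]
This functional is convex, and by \eqref{S:sub} the supremum is attained at $\cS f$. Therefore
\[
\ip{g-f}{\cS f}\le\cE^*(g)-\cE^*(f)\le\ip{g-f}{\cS g}.
\]
Since $\cS$ is Lipschitz by \eqref{S:mon}, it follows that $\cE^*$ is differentiable on $\cL^2$ with gradient $\cS$.

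\begin{lemma}\label{L:Dual}
There are $\delta,C>0$ with the following property. Let $\xi\in\HL$ and $\Phi,\Psi\in\cD$ with $\Pi\Phi=\Pi\Phi_0$, and put $f=\xi+\Lambda\Psi$. Then
\begin{equation}\label{Coerc}
\cE^*(f)-\ip f\Phi\ge\delta\norm\xi_{\cH^1}-C\big(1+[\xi]\big).
\end{equation}
In particular, if $\Phi=\cS f$, then
\begin{equation}\label{Mean}
\norm\xi_{\cH^1}\le C\big(1+[\xi]\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega\in\cN\setminus\{0\}$. By \eqref{Init},
\[
\ip\omega{\Phi_0}=\ip\omega{\Pi\Phi_0}<\norm\omega_{\cL^1}=\ip\omega{\operatorname{sign}\omega}.
\]
The locally constant pair $\operatorname{sign}\omega$ is an $\cL^2$-limit of elements of $\cD$. Indeed, in a thin layer along $\Ga$ we can interpolate linearly between its bulk value and the boundary value $\alpha\operatorname{sign}\omega_\Ga\in[-1,1]$. Hence some $\eta\in\cD$ satisfies $\ip\omega{\eta-\Phi_0}>0$. The unit sphere of $\cN$ is compact, so there are finitely many $\eta_i\in\cD$ and $\delta>0$ such that
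\[
\max_i\ip\omega{\eta_i-\Phi_0}\ge\delta\norm\omega_{\cH^1}\qquad\text{for all }\omega\in\cN .
\]
Take $\omega=\Pi\xi$. Since $\ip\omega\Phi=\ip\omega{\Phi_0}$ and $|\eta_i|,|\Phi|,|\Psi|\le1$, we get
\[
\cE^*(f)-\ip f\Phi\ge\max_i\big\{\ip f{\eta_i-\Phi}-\cE(\eta_i)\big\}\ge\delta\norm{\Pi\xi}_{\cH^1}-C\norm{\xi-\Pi\xi}-C .
\]
Now \ref{T:Korn} gives \eqref{Coerc}. If $\Phi=\cS f$, the left-hand side equals $-\cE(\Phi)\le0$, and \eqref{Mean} follows.
\end{proof}

\section{Existence of weak solutions}\label{S:Exist}

\subsection{A decoupled time-discretization scheme}
Choose a dense sequence $(\bz_j)$ in the separable space $\bZ$, and let $\bZ_N=\operatorname{span}\{\bz_1,\dots,\bz_N\}$. Let $h=1/N$, with $N$ so large that $h\le\varrho_*m_*$. We start from $(\bu^0,\Phi^0)=(\bu_0,\Phi_0)$. Given $\bu^k\in\bH$ and $\Phi^k\in\cD$, we first seek $\xi^{k+1}\in\HL$ and $\Phi^{k+1}\in\cD$ such that
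\begin{subequations}\label{Sch}
\begin{align}
\Phi^{k+1}&=\cS(\xi^{k+1}+\Lambda\Phi^k),\label{Sch:S}\\
\tfrac1h\ip{\Phi^{k+1}-\Phi^k}\zeta&=\ip{\Phi^k\bu^k}{\nabla\zeta}-\cA_k(\xi^{k+1},\zeta)\qquad\text{for all }\zeta\in\HL .\label{Sch:Phi}
\end{align}
We then seek $\bu^{k+1}\in\bZ_N$ such that, for all $\bz\in\bZ_N$,
\begin{equation}\label{Sch:u}
\tfrac1h\ip{\varrho^{k+1}\bu^{k+1}-\varrho^k\bu^k}\bz=\cT_k(\bu^{k+1},\bz)-\cR_k(\bu^{k+1},\bz)-\ip{\Phi^k\nabla\xi^{k+1}}\bz .
\end{equation}
\end{subequations}
Here $\varrho^k=\varrho(\Phi^k)$, $\cA_k=\cA_{\Phi^k}$, $\cR_k=\cR_{\Phi^k}$ and $\cT_k=\cT_{\Phi^k,\bu^k,\xi^{k+1}}$.

Equation \eqref{Sch:Phi} has two consequences. First, $\zeta\in\cN$ gives $\Pi\Phi^{k+1}=\Pi\Phi^k$. Second, for $\bz\in\bZ$ let $\zeta=\frac12\varrho'|\bz|^2\in\cH^1$. On $\Ga$ we have $\beta\zeta_\Ga-\zeta_\Om=-\frac\lambda2|\bz_\Ga|^2$, so $\zeta\in\HL$. This is the only use of the condition $\lambda=0$ for $L=0$. Because $\varrho$ is affine and $\bu^k\in\bH$,
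\[
\ip{\Phi^k\bu^k}{\nabla\zeta}=\ip{\varrho^k\bu^k}{\nabla\tfrac12|\bz|^2}.
\]
Also $\ip\bM{\nabla\frac12|\bz|^2}=\ip{\bz\otimes\bM}{\nabla\bz}$. Thus \eqref{Sch:Phi} becomes the discrete mass balance
\begin{equation}\label{Mass}
\tfrac12\ip{\varrho^{k+1}-\varrho^k}{|\bz|^2}=h\,\cT_k(\bz,\bz)\qquad\text{for all }\bz\in\bZ .
\end{equation}

Let $E^k_\kin$, $E^k_\free$ and $E^k_\tot$ denote the energies of $(\bu^k,\Phi^k)$.

\begin{lemma}\label{L:Energy}
Every solution of \eqref{Sch} satisfies
\begin{gather}
E^{k+1}_\kin-E^k_\kin+\tfrac12\ip{\varrho^k}{|\bu^{k+1}-\bu^k|^2}+h\cR_k(\bu^{k+1},\bu^{k+1})=-h\ip{\Phi^k\bu^{k+1}}{\nabla\xi^{k+1}},\label{D:kin}\\
E^{k+1}_\free-E^k_\free+h\cA_k(\xi^{k+1},\xi^{k+1})\le h\ip{\Phi^k\bu^k}{\nabla\xi^{k+1}},\label{D:free}\\
E^{k+1}_\tot+h\cR_k(\bu^{k+1},\bu^{k+1})+\tfrac h2\cA_k(\xi^{k+1},\xi^{k+1})\le E^k_\tot .\label{D:tot}
\end{gather}
\end{lemma}

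\begin{proof}
Taking $\bz=\bu^{k+1}$ in \eqref{Sch:u} and \eqref{Mass} gives \eqref{D:kin}. By \eqref{S:sub} and \eqref{Sch:S},
\begin{align*}
\cE(\Phi^{k+1})-\cE(\Phi^k)&\le\ip{\xi^{k+1}+\Lambda\Phi^k}{\Phi^{k+1}-\Phi^k}\\
&\le\ip{\xi^{k+1}}{\Phi^{k+1}-\Phi^k}+\tfrac12\ip{\Lambda\Phi^{k+1}}{\Phi^{k+1}}-\tfrac12\ip{\Lambda\Phi^k}{\Phi^k}.
\end{align*}
Together with \eqref{Sch:Phi} for $\zeta=\xi^{k+1}$, this is \eqref{D:free}. Since $|\Phi^k|\le1$, the sum of the right-hand sides of \eqref{D:kin} and \eqref{D:free} is at most
\[
h\norm{\bu^{k+1}-\bu^k}\,\norm{\nabla\xi^{k+1}}\le\frac{\varrho_*}2\norm{\bu^{k+1}-\bu^k}^2+\frac{h^2}{2\varrho_*m_*}\cA_k(\xi^{k+1},\xi^{k+1}).
\]
As $h\le\varrho_*m_*$, this proves \eqref{D:tot}.
\end{proof}

\begin{lemma}\label{L:Step}
If $\bu^k\in\bH$, $\Phi^k\in\cD$ and $\Pi\Phi^k=\Pi\Phi_0$, then \eqref{Sch} has a solution.
\end{lemma}

\begin{proof}
On $\HL$ consider the convex differentiable functional
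\[
\xi\longmapsto\cE^*(\xi+\Lambda\Phi^k)-\ip{\xi+\Lambda\Phi^k}{\Phi^k}+\tfrac h2\cA_k(\xi,\xi)-h\ip{\Phi^k\bu^k}{\nabla\xi}.
\]
By \eqref{Coerc}, it is bounded below by $\delta\norm\xi_{\cH^1}+\frac h2m_*[\xi]^2-C_k(1+[\xi])$. It is therefore coercive and has a minimizer $\xi^{k+1}$. Define $\Phi^{k+1}$ by \eqref{Sch:S}. The Euler--Lagrange equation is then \eqref{Sch:Phi}.

Equation \eqref{Sch:u} is a square linear system for $\bu^{k+1}$. By \eqref{Mass}, its quadratic form, multiplied by $h$, is
\[
\ip{\varrho^{k+1}\bz}\bz-h\cT_k(\bz,\bz)+h\cR_k(\bz,\bz)=\tfrac12\ip{\varrho^{k+1}+\varrho^k}{|\bz|^2}+h\cR_k(\bz,\bz)\ge\varrho_*\norm\bz^2 .
\]
Hence the system is solvable.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{Thm}]
By induction, the scheme has a solution for all $k\ge0$, and $\Pi\Phi^k=\Pi\Phi_0$. For $g\in\{\bu,\Phi,\xi\}$ put
\[
g_N(t)=g^{\lceil t/h\rceil},\qquad g_N^-(t)=g_N(t-h),\qquad t_N=h\lceil t/h\rceil .
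\]
Thus $g_N=g^{k+1}$ and $g_N^-=g^k$ on $(kh,(k+1)h]$, while $\bu_N(0)=\bu_0$ and $\Phi_N(0)=\Phi_0$. The potentials are bounded on $[-1,1]$. So \eqref{D:tot}, \eqref{Forms} and \eqref{Mean} give, with $C$ independent of $N$,
\begin{equation}\label{Bounds}
\sup_{t\ge0}\Big(\norm{\bu_N(t)}+\norm{\Phi_N(t)}_{\cH^1}+\int_t^{t+1}\norm{\xi_N}_{\cH^1}^2\dtau\Big)+\int_0^\infty\norm{\bu_N}_{\cH^1}^2+[\xi_N]^2\dtau\le C .
\end{equation}
Summing \eqref{Sch:Phi} and \eqref{Sch:u}, we find for all $t\ge0$, $\zeta\in\HL$ and $\bz\in\bZ_N$ that
\begin{align}
&\ip{\Phi_N(t)-\Phi_0}\zeta=\int_0^{t_N}\ip{\Phi_N^-\bu_N^-}{\nabla\zeta}-\cA_{\Phi_N^-}(\xi_N,\zeta)\dtau,\label{N:Phi}\\
&\ip{\varrho(\Phi_N(t))\bu_N(t)-\varrho(\Phi_0)\bu_0}\bz\notag\\
&\qquad=\int_0^{t_N}\cT_{\Phi_N^-,\bu_N^-,\xi_N}(\bu_N,\bz)-\cR_{\Phi_N^-}(\bu_N,\bz)-\ip{\Phi_N^-\nabla\xi_N}\bz\dtau.\label{N:u}
\end{align}
Below, $T>0$ is arbitrary, and we pass to subsequences without relabeling.

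\medskip
\emph{Step 1: Compactness.}
Let $(\zeta_j)$ be dense in $\HL$. For fixed test functions, the integrands in \eqref{N:Phi} and \eqref{N:u} are bounded in $L^1(0,T)$, by \eqref{Forms} and \eqref{Bounds}. So for each $j$ the functions
\[
t\mapsto\ip{\Phi_N(t)}{\zeta_j}\qquad\text{and}\qquad t\mapsto\ip{\varrho(\Phi_N(t))\bu_N(t)}{\bz_j},\qquad N\ge j,
\]
have uniformly bounded variation on $[0,T]$. By \ref{T:Helly} and a diagonal argument, we may assume that all of them converge at every $t\ge0$.

Fix $t$. The sequence $\Phi_N(t)$ is bounded in $\HK$, and its weak limit points are determined by the limits just obtained. So it converges weakly in $\cH^1$ to some $\Phi(t)\in\cD$. It then converges strongly in $\cL^2$, and its bulk trace converges strongly in $L^2(\Ga)$.

Next, every weak limit point $\by\in\bH$ of $\bu_N(t)$ satisfies
\[
\ip{\varrho(\Phi(t))\by}{\bz_j}=\lim_{N\to\infty}\ip{\varrho(\Phi_N(t))\bu_N(t)}{\bz_j}\qquad\text{for all }j .
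\]
By Lemma~\ref{L:Dense}, the difference $\by'$ of two limit points satisfies $\ip{\varrho(\Phi(t))\by'}{\by'}=0$, so $\by'=0$. Hence $\bu_N(t)$ converges weakly in $\bH$, and thus strongly in $(\cH^1)'$, to some $\bu(t)$.

Dominated convergence, \eqref{Bounds} and the first inequality in \ref{T:Ehr} now give, for some $\xi$,
\begin{equation}\label{Conv}
\begin{aligned}
&\bu_N\wto\bu\ \text{ in }L^2(0,\infty;\bV),&\qquad&\bu_N\to\bu\ \text{ in }L^2(0,T;\cL^4),\\
&\xi_N\wto\xi\ \text{ in }L^2(0,T;\HL),&&\Phi_N\to\Phi\ \text{ in }L^2(0,T;\cL^2).
\end{aligned}
\end{equation}
The limits inherit the bounds \eqref{Bounds}. Translations are continuous in $L^2$, so $\bu_N^-\to\bu$ and $\Phi_N^-\to\Phi$ in $L^2(0,T;\cL^2)$ as well, and $\phi_N^-|_\Ga\to\phi|_\Ga$ in $L^2(\Ga\times(0,T))$. We may therefore assume that $\Phi_N^-$ and the coefficients $\varrho,m,\nu,\gamma$, evaluated at $\Phi_N^-$, converge boundedly almost everywhere.

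\medskip
\emph{Step 2: The chemical potentials.}
We have $\Phi_N=\cS f_N$, where $f_N=\xi_N+\Lambda\Phi_N^-$ converges weakly to $f=\xi+\Lambda\Phi$ in $L^2(0,T;\cL^2)$. By \eqref{S:mon},
\[
\int_0^T\norm{\Phi_N-\cS f}_{\cH^1}^2\dtau\le\int_0^T\ip{f_N-f}{\Phi_N-\cS f}\dtau\longrightarrow0,
\]
because the second factor converges strongly. Hence $\Phi=\cS(\xi+\Lambda\Phi)$ at almost every time, and
\begin{equation}\label{Conv:H1}
\Phi_N\to\Phi\quad\text{in }L^2(0,T;\cH^1).
\end{equation}
Proposition~\ref{P:S} now gives \eqref{Sys:mu}--\eqref{Sys:theta}, the bound $|\Phi|<1$ a.e., and the $L^2_\uloc$ bounds for $\Phi$ in $\cH^2$ and for $(F'(\phi),G'(\psi))$ in $\cL^2$.

\medskip
\emph{Step 3: The evolution equations.}
Every term under the integrals in \eqref{N:Phi} and \eqref{N:u} is the product of a weakly and a strongly convergent factor in $L^2$ of space and time. For the transport term, the flux $\varrho(\Phi_N^-)\bu_N^--\varrho'm(\Phi_N^-)\nabla\xi_N$ and the jump $\beta\theta_N-\mu_N$ converge weakly. Their partners $(\nabla\bz)^\top\bu_N$ and $\bw_N\cdot\bz_\Ga$ converge strongly, by \eqref{Conv} and because $\bz\in\cW^{1,4}$. The indicator function of $(0,t_N)$ can be included in the strongly convergent factor.

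We thus obtain \eqref{WF:Phi} and \eqref{WF:u} for every $t\ge0$. The latter holds first for $\bz=\bz_j$ and then, by \eqref{Forms}, for all $\bz\in\bZ$. The initial conditions hold by construction, and \eqref{WF:Phi} with $\zeta\in\cN$ gives the conservation of mass. The right-hand sides of \eqref{WF:u} and \eqref{WF:Phi} are continuous in $t$. So the argument of Step~1 that identifies weak limit points, applied to $\Phi(t')$ and $\bu(t')$ as $t'\to t$, shows that $\Phi$ and $\bu$ are weakly continuous in $\HK$ and $\bH$.

\medskip
\emph{Step 4: The energy inequalities.}
Let $E_{\kin,N}$ and $E_{\free,N}$ be the energies of $(\bu_N,\Phi_N)$. Summing \eqref{D:kin} and \eqref{D:free} gives, for $0\le s\le t$,
\begin{align*}
E_{\kin,N}(t)+\int_{s_N}^{t_N}\cR_{\Phi_N^-}(\bu_N,\bu_N)\dtau&\le E_{\kin,N}(s)-\int_{s_N}^{t_N}\ip{\Phi_N^-\bu_N}{\nabla\xi_N}\dtau,\\
E_{\free,N}(t)+\int_{s_N}^{t_N}\cA_{\Phi_N^-}(\xi_N,\xi_N)\dtau&\le E_{\free,N}(s)+\int_{s_N}^{t_N}\ip{\Phi_N^-\bu_N^-}{\nabla\xi_N}\dtau .
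\end{align*}
By \eqref{Conv} and \eqref{Conv:H1}, we may assume that $(\bu_N(s),\Phi_N(s))$ converges in $\cL^2\times\cH^1$ for almost every $s$, and this is trivial for $s=0$. For these $s$ the right-hand sides converge, since $F$ and $G$ are continuous on $[-1,1]$.

The left-hand sides are lower semicontinuous for every $t$. Indeed, $\Phi_N(t)$ converges weakly in $\cH^1$ and strongly in $\cL^2$, and $\varrho(\Phi_N(t))^{1/2}\bu_N(t)$ converges weakly in $\cL^2$. Each dissipation term is the squared $L^2$ norm of a weakly convergent sequence, such as $\mathbf 1_{(s_N,t_N)}m(\Phi_N^-)^{1/2}\nabla\xi_N$. This proves \eqref{EI:kin} and \eqref{EI:free}, and their sum is Definition~\ref{D:Weak}(v).
\end{proof}

\section*{Appendix}
\renewcommand\thesection{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We show that the constant $\lambda$ in \eqref{DefT} cannot be changed. The choice $\tilde\lambda=\rho'+\beta\sigma'$ below, with $\beta\sigma'\ne0$, is the one printed in \cite{St26}. The assumptions of that paper allow strictly convex $F$ and $G$, for instance $F_0(s)=G_0(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)$ with $c_F=c_G=1$. The proof is a relative energy argument, and it tests the momentum equation with a single smooth field.

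\begin{proposition}\label{P:Counter}
Assume \ref{A1}--\ref{A4}. Let $\Om$ be the unit disc, $K=\infty$, $L<\infty$ and $\beta\ne0$, and let $F,G$ be strictly convex. Let $\tilde\lambda\ne\lambda$, with $\tilde\lambda=0$ if $L=0$, and replace $\lambda$ by $\tilde\lambda$ in \eqref{DefT}. Then there are data satisfying \eqref{Init} for which no weak solution satisfies both \eqref{EI:kin} and \eqref{EI:free}.
\end{proposition}

\begin{proof}
Let $\bz\in\bZ$ be the rotation $(-x_2,x_1)$ paired with its trace, so that $\bD\bz=0$ and $|\bz_\Ga|=1$. Take $\bu_0=\bz$ and $\Phi_0=(0,b)$. Here the constant $b$ is small enough for \eqref{Init}, and its sign is chosen so that
\begin{equation}\label{App:sign}
(\tilde\lambda-\lambda)\,\beta G'(b)>0 .
\end{equation}
Suppose that such a solution exists. Write $\widetilde\cT$ for its modified transport form, and put $M(t)=\int_\Om\phi(t)\dx$. Conservation of mass gives $\int_\Ga(\psi(t)-b)\dG=-\beta M(t)$. As $t\to0$, weak continuity and \eqref{EI:kin} imply that $\Phi(t)\to\Phi_0$ and $\bu(t)\to\bz$ strongly in $\cL^2$.

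We claim that $[\xi(t)]\ge c>0$ for almost every small $t$. If not, then by \eqref{Mean} there are times $t_j\to0$ at which $\Phi=\cS(\xi+\Lambda\Phi)$ and along which $\xi$ converges in $\cL^2$ to some $\omega\in\cN=\R(\beta,1)$. By the continuity of $\cS$, we get $\Phi_0=\cS(\omega+\Lambda\Phi_0)$, that is, $\omega=(0,G'(b))$. This is impossible, since $\beta\ne0$ and $G'(b)\ne0$.

Put $I(t)=\int_0^t[\xi]^2\dtau$. By the claim, $I(t)>0$, and as $t\to0$,
\begin{equation}\label{App:o}
\int_0^t\big(\norm{\bu-\bz}+\norm{\Phi-\Phi_0}\big)\big(1+[\xi]\big)\dtau=o(I(t)).
\end{equation}
Convexity gives $E_\free(t)-E_\free(0)\ge-\beta G'(b)M(t)$. Moreover, $\ip{\Phi\bu}{\nabla\xi}=\ip{(\Phi-\Phi_0)\bu}{\nabla\xi}$. Hence \eqref{EI:free} and \eqref{App:o} yield
\begin{equation}\label{App:1}
\beta G'(b)M(t)\ge m_*I(t)-o(I(t)).
\end{equation}

Now test \eqref{WF:Phi} with $\frac12\varrho'(|\bz|^2-1)$, which vanishes on $\Ga$, and use the conservation of mass. If $L>0$, test also with $(1,0)$, which gives $M(t)=\chi(L)\int_0^t\int_\Ga(\beta\theta-\mu)\dG\dtau$. We obtain
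\[
\tfrac12\ip{\varrho(\Phi(t))-\varrho(\Phi_0)}{|\bz|^2}=\int_0^t\ip{\bz\otimes\bM}{\nabla\bz}\dtau+\frac\lambda2M(t)=\int_0^t\widetilde\cT(\bz,\bz)\dtau+\frac{\lambda-\tilde\lambda}2M(t).
\]
Adding \eqref{EI:kin} with $s=0$ and subtracting \eqref{WF:u}, we find
\begin{align*}
0&\le\tfrac12\ip{\varrho(\Phi(t))}{|\bu(t)-\bz|^2}\\
&\le\frac{\lambda-\tilde\lambda}2M(t)-\int_0^t\widetilde\cT(\bu-\bz,\bz)+\cR_\Phi(\bu,\bu-\bz)+\ip{\Phi\nabla\xi}{\bu-\bz}\dtau .
\end{align*}
Since $\bD\bz=0$, we have $\cR_\Phi(\bu,\bu-\bz)\ge\cR_\Phi(\bz,\bu-\bz)\ge-C\norm{\bu-\bz}$. As $\bz$ and $\nabla\bz$ are bounded, the other two terms are at most $C\norm{\bu-\bz}(1+[\xi])$ in absolute value. By \eqref{App:o}, it follows that $(\tilde\lambda-\lambda)M(t)\le o(I(t))$. This contradicts \eqref{App:sign} and \eqref{App:1}.
\end{proof}

\end{document}
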